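\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\chif}{\chi^\ast_{\mathrm{B}}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Borel fractional colorings of compact and hyperfinite actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn bounded the Borel fractional chromatic number $\chif$ of the Schreier graph of any free Borel action in terms of the measurable independence number of the Bernoulli shift. We replace this bound by an exact min--max formula. For free continuous actions on compact metrizable spaces, the formula becomes the duality $\chif=\max_\mu 1/\alpha_\mu$. We then show that this duality fails for Borel actions, by the largest possible order of magnitude. For $n\geq 2$, the free group $\F_n$ has a free hyperfinite action with $\max_\mu 1/\alpha_\mu=2<\chif$ and $\chif\geq n/\log(2n)$. This is within a factor of $2+o(1)$ of the value for the shift.
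\end{abstract}

\maketitle

\section{Definitions and results}

Graphs are simple and undirected, spaces are nonempty, and logarithms are natural. A set of vertices is \emph{independent} if it spans no edge. A \emph{$k$-fold $\ell$-coloring} of a graph is a list $I_1,\ldots,I_\ell$ of independent sets, repetitions allowed, such that each vertex lies in at least $k$ of them.

Let $G$ be a \emph{Borel graph}, that is, a graph on a standard Borel space with a Borel edge relation. Its \emph{Borel fractional chromatic number} $\chif(G)$ is the infimum of $\ell/k$ over all $k$-fold $\ell$-colorings by Borel sets. This parameter was introduced by Meehan \cite{Mee}. We write $P(X)$ for the set of Borel probability measures on $X$. For $\mu\in P(V(G))$, let $\alpha_\mu(G)$ be the supremum of $\mu(I)$ over Borel independent sets $I$. Integrating a coloring against $\mu$ gives
\begin{equation}\label{eq:weak}
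\chif(G)\,\geq\,\sup_{\mu\in P(V(G))}\frac{1}{\alpha_\mu(G)}.
\end{equation}
For finite graphs, \eqref{eq:weak} is an equality by linear programming duality.

Throughout, $\Gamma$ is a countably infinite group and $F\subseteq\Gamma\setminus\{\mathbf 1\}$ is finite. The \emph{Schreier graph} $G(X,F)$ of a free Borel action $\Gamma\acts X$ joins $x$ to $\sigma\cdot x$ for all $x\in X$ and $\sigma\in F$. The \emph{shift} action on a space $A^\Gamma$ is $(\gamma\cdot\omega)(\delta)=\omega(\delta\gamma)$. Let $\beta$ be the uniform product measure on $2^\Gamma$, and let $\Free(2^\Gamma)$ be the $\beta$-conull set of points with trivial stabilizer. Our starting point is the following result.

\begin{theo}[Bernshteyn \cite{Ber}]\label{theo:Ber}
Every free Borel action $\Gamma\acts X$ satisfies
\begin{equation}\label{eq:Ber}
\chif(G(X,F))\,\leq\,\frac{1}{\alpha_\beta(G(\Free(2^\Gamma),F))},
\end{equation}
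with equality for $X=\Free(2^\Gamma)$. If $\Gamma=\F_n$ is the free group of rank $n$ and $F$ is its standard generating set, the right-hand side is $(2+o(1))\,n/\log n$.
\end{theo}

The bound \eqref{eq:Ber} does not depend on the action. We first refine it to a formula that is exact for every action. A \emph{compact $\Gamma$-space} is a compact metrizable space $K$ with a continuous, not necessarily free, action of $\Gamma$. Using the diagonal action, put
\[
G_K\coloneqq G(K\times\Free(2^\Gamma),F),\qquad
\alpha(K)\coloneqq\inf_{\mu\in P(K)}\alpha_{\mu\times\beta}(G_K).
\]
The measures $\mu$ are not required to be invariant.

\begin{theo}\label{theo:compact}
The following statements hold.
\begin{enumerate}
\item[(a)] For every compact $\Gamma$-space $K$, the infimum $\alpha(K)$ is attained and $\chif(G_K)=1/\alpha(K)$.
\item[(b)] For every free Borel action $\Gamma\acts X$,
\[
\chif(G(X,F))\,=\,\min_K\ \max_{\mu\in P(K)}\ \frac{1}{\alpha_{\mu\times\beta}(G_K)},
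\]
where $K$ ranges over the compact $\Gamma$-spaces that admit a Borel equivariant map $X\to K$.
\item[(c)] If $K$ is a compact $\Gamma$-space on which $\Gamma$ acts freely, then
\[
\chif(G(K,F))\,=\,\max_{\mu\in P(K)}\frac{1}{\alpha_\mu(G(K,F))}.
\]
\end{enumerate}
\end{theo}

Taking $K$ to be a point recovers \eqref{eq:Ber} and its equality case. The proof, given in \S\ref{sec:compact}, adds a minimax step to the argument of \cite{Ber}.

One would like to dispense with the auxiliary space $K$, as in part (c).

\begin{ques}\label{ques:dual}
Is \eqref{eq:weak} an equality for the Schreier graph of every free Borel action?
\end{ques}

The answer is positive for the shift and for compact actions. It is also positive when $\Gamma$ is amenable. In that case the denominator in \eqref{eq:Ber} is the limit of the independence ratios of F{\o}lner sets (see \cite{CK}), so one can use uniform measures on finite sets. Our main result is that the answer is negative in general.

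A Borel graph is \emph{hyperfinite} if its connectedness relation is an increasing union of Borel equivalence relations with finite classes. To state the bound, define
\begin{align*}
h(a)&\coloneqq-a\log a-(1-a)\log(1-a) &&(0\leq a\leq 1),\\
c(a)&\coloneqq(1-2a)\log(1-2a)-2(1-a)\log(1-a) &&(0\leq a\leq 1/2).
\end{align*}
For $d\geq3$, let $a_d$ be the unique solution of $d\,c(a)=2h(a)$ in $(0,1/2)$. This is Bollob\'as's upper bound on the independence ratio of random $d$-regular graphs \cite{Bol}. We check in \S\ref{sec:hyp} that $a_d$ is well defined and that $a_d\leq 2\log d/d$.

\begin{theo}\label{theo:main}
For every $n\geq2$, there is a free Borel action of $\F_n$ whose Schreier graph $G$, with respect to the standard generators, is hyperfinite and satisfies
\[
\max_{\mu\in P(V(G))}\frac{1}{\alpha_\mu(G)}\,=\,2\,<\,\frac{1}{a_{2n}}\,\leq\,\chif(G).
\]
In particular, $n/\log(2n)\leq\chif(G)\leq(2+o(1))\,n/\log n$.
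\end{theo}

Thus the growth rate $n/\log n$ in Theorem~\ref{theo:Ber} already occurs for hyperfinite actions, although no probability measure on such an action certifies a lower bound greater than $2$. By \eqref{eq:Ber}, the ratio between the two sides of \eqref{eq:weak} cannot grow faster than this. Since every Borel action is continuous for some Polish topology, Theorem~\ref{theo:main} also shows that compactness is needed in Theorem~\ref{theo:compact}(c).

The same method covers forests of every degree, and the example transfers to larger groups.

\begin{theo}\label{theo:forest}
For every $d\geq3$, there is a hyperfinite $d$-regular Borel forest $G$ with
\[
\chif(G)\,\geq\,\frac{1}{a_d}\,\geq\,\frac{d}{2\log d}.
\]
For example, $d=3$ gives $\chif(G)>2.17$.
\end{theo}

\begin{corl}\label{corl:groups}
Suppose that $\Gamma$ has a nonabelian free subgroup. For every $C>0$, there are a finite set $F\subseteq\Gamma\setminus\{\mathbf 1\}$ and a free Borel action $\Gamma\acts X$ such that $G=G(X,F)$ satisfies $\max_\mu1/\alpha_\mu(G)=2$ and $\chif(G)>C$.
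\end{corl}

The closest earlier results are the following. Conley, Jackson, Marks, Seward, and Tucker-Drob \cite{CJMST} adapted the determinacy method of Marks \cite{Marks} to construct hyperfinite $d$-regular forests with Borel chromatic number $d+1$. Weilacher \cite{Wei} studied homomorphisms from such forests to subgraphs of the Kneser graphs $\mathrm{KG}(\ell,k)$; a homomorphism to $\mathrm{KG}(\ell,k)$ amounts to a $k$-fold $\ell$-coloring. For fixed $d\geq3$ and $m$, and for large $k$, he found a hyperfinite $d$-regular forest with no Borel homomorphism to the Schrijver subgraph of $\mathrm{KG}(2k+m,k)$. Theorem~\ref{theo:forest} excludes the entire Kneser graph and allows $m$ to grow linearly in $k$. To our knowledge, no hyperfinite forest of bounded degree was previously known to have $\chif>2$.

Our proof starts from the action built in \cite{CJMST} and shuffles the orbits of its generators at random. We analyze the result by revealing the random choices one at a time, a technique that Cs\'oka, Harangi, and Vir\'ag \cite{CHV} used to prove entropy inequalities for factors of i.i.d. On infinite graphs their argument ends with mass transport. That tool is unavailable here, since a free hyperfinite action of $\F_n$ with $n\geq2$ has no invariant probability measure. We use the determinacy result of \cite{CJMST} in its place.

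The two bounds in Theorem~\ref{theo:main} differ by a factor of $2+o(1)$, which we have not been able to remove. This is the factor that separates Bollob\'as's bound from the bound of Rahman and Vir\'ag \cite{RV} for factors of i.i.d. The following question, which is related to \cite[Question 4]{Wei}, remains open.

\begin{ques}
For $n\geq2$, is \eqref{eq:Ber} an equality for some free hyperfinite action of $\F_n$?
\end{ques}

\section{Proof of Theorem~\ref{theo:compact}}\label{sec:compact}

We need two standard facts about graphs of bounded degree.

\begin{theo}[{Kechris--Solecki--Todorcevic \cite[\S4]{KST}}]\label{theo:KST}
A Borel graph of finite maximum degree $\Delta$ has a Borel proper coloring with $\Delta+1$ colors and a Borel maximal independent set.
\end{theo}

Fix a compact $\Gamma$-space $K$. By Theorem~\ref{theo:KST}, $\alpha(K)>0$. Call a set $U\subseteq K\times2^\Gamma$ \emph{simple} if it is a finite union of boxes $V\times C$, with $V$ open and $C$ clopen, and $U\cap(\sigma\cdot U)=\varnothing$ for all $\sigma\in F$. Write $U_z$ for the section of $U$ at $z\in K$. If $U$ is simple, then $U_{z'}\supseteq U_z$ for all $z'$ near $z$, so $z\mapsto\beta(U_z)$ is lower semicontinuous.

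\begin{lemma}\label{lemma:simple}
For every $\mu\in P(K)$, we have $\alpha_{\mu\times\beta}(G_K)=\sup_U\int\beta(U_z)\,\mathrm d\mu(z)$, where $U$ ranges over the simple sets.
\end{lemma}

\begin{proof}
The integral equals $(\mu\times\beta)(U)$, and $U\cap V(G_K)$ is an independent set of the same measure. This proves one inequality.

For the other, by inner regularity it suffices to show that every compact independent set $J\subseteq V(G_K)$ lies in a simple set. Fix a compatible metric on $K\times2^\Gamma$, and let $J_\varepsilon$ be the closed $\varepsilon$-neighborhood of $J$. For $\sigma\in F$, the compact sets $J_\varepsilon\cap(\sigma\cdot J_\varepsilon)$ decrease to $J\cap(\sigma\cdot J)=\varnothing$ as $\varepsilon\to0$. Hence, for some $\varepsilon>0$, they are empty for all $\sigma\in F$. Now cover $J$ by finitely many boxes contained in $J_\varepsilon$.
\end{proof}

Lemma~\ref{lemma:simple} shows that $\mu\mapsto\alpha_{\mu\times\beta}(G_K)$ is lower semicontinuous on the weak-$\ast$ compact space $P(K)$. Therefore the infimum $\alpha(K)$ is attained.

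\begin{lemma}\label{lemma:minimax}
If $0<a<\alpha(K)$, there are simple sets $U^1,\ldots,U^r$ such that
\[
\frac1r\sum_{j=1}^r\beta(U^j_z)\,>\,a\quad\text{for all }z\in K.
\]
\end{lemma}

\begin{proof}
A bounded lower semicontinuous function on $K$ is an increasing limit of continuous functions. So Lemma~\ref{lemma:simple} gives, for each $\mu\in P(K)$, a simple set $U$ and a continuous function $g$ with $g(z)\leq\beta(U_z)$ for all $z$ and $\int g\,\mathrm d\mu>a$. The last condition is open in $\mu$. By compactness, finitely many pairs $(U^1,g_1),\ldots,(U^q,g_q)$ serve all $\mu$.

Consequently, the compact convex set
\[
\Big\{\Big(\int g_1\,\mathrm d\mu,\ \ldots,\ \int g_q\,\mathrm d\mu\Big):\mu\in P(K)\Big\}
\]
is disjoint from $(-\infty,a]^q$. Strict separation gives $\lambda_1,\ldots,\lambda_q\geq0$ with sum $1$ such that $\sum_j\lambda_jg_j(z)>a$ for all $z\in K$. Since $K$ is compact, we may take the $\lambda_j$ rational. Repeat each $U^j$ a number of times proportional to $\lambda_j$.
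\end{proof}

The next step is the counting argument of \cite[\S2]{Ber}, with an extra coordinate in $K$.

\begin{lemma}\label{lemma:upper}
If $\Gamma\acts X$ is a free Borel action and $\pi\colon X\to K$ is Borel and equivariant, then $\chif(G(X,F))\leq1/\alpha(K)$.
\end{lemma}

\begin{proof}
Take $a$ and $U^1,\ldots,U^r$ as in Lemma~\ref{lemma:minimax}. There is a finite set $D\subseteq\Gamma$ such that membership of $(z,\omega)$ in each $U^j$ depends only on $z$ and $\omega|_D$. Theorem~\ref{theo:KST}, applied to $G(X,DD^{-1}\setminus\{\mathbf 1\})$, gives a Borel map $f\colon X\to\{1,\ldots,N\}$ that is injective on every set $D\cdot x$. For $\varphi\in2^N$, define an equivariant Borel map
\[
\pi_\varphi\colon X\to K\times2^\Gamma,\qquad
\pi_\varphi(x)\coloneqq\big(\pi(x),\ \gamma\mapsto\varphi(f(\gamma\cdot x))\big).
\]
The $\ell\coloneqq r2^N$ sets $\pi_\varphi^{-1}(U^j)$ are Borel and independent.

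Fix $x\in X$. If $\varphi$ is uniformly random, then the bits $\varphi(f(\gamma\cdot x))$, $\gamma\in D$, are independent and uniform. Hence $\pi_\varphi(x)\in U^j$ with probability $\beta(U^j_{\pi(x)})$. So $x$ belongs to more than $a\ell$ of our sets, and $\chif(G(X,F))\leq1/a$. Let $a\to\alpha(K)$.
\end{proof}

Part (a) follows from \eqref{eq:weak} and from Lemma~\ref{lemma:upper} applied to the projection $V(G_K)\to K$.

For (b), by Lemma~\ref{lemma:upper} it remains to find one $K$ with $1/\alpha(K)\leq\chif(G(X,F))$. Choose Borel $k_m$-fold $\ell_m$-colorings of $G(X,F)$ with $\ell_m/k_m\to\chif(G(X,F))$. Let $K_m\subseteq(2^{\ell_m})^\Gamma$ be the compact shift-invariant set of all $k_m$-fold $\ell_m$-colorings of the Cayley graph $G(\Gamma,F)$, and put $K\coloneqq\prod_mK_m$. Recording the colors of the points $\gamma\cdot x$, $\gamma\in\Gamma$, defines a Borel equivariant map $X\to K$. Evaluating the $m$-th coordinate at $\mathbf 1$ gives a Borel $k_m$-fold $\ell_m$-coloring of $G_K$. By (a), $1/\alpha(K)\leq\ell_m/k_m$ for every $m$, as required.

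For (c), let $\mu$ attain $\alpha(K)$. If $I$ is independent in $G(K,F)$, then $I\times\Free(2^\Gamma)$ is independent in $G_K$. Lemma~\ref{lemma:upper} with $X=K$ therefore gives
\[
\chif(G(K,F))\,\leq\,\frac{1}{\alpha_{\mu\times\beta}(G_K)}\,\leq\,\frac{1}{\alpha_\mu(G(K,F))}.
\]
Together with \eqref{eq:weak}, this completes the proof. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:hyp}

We begin with the numbers $a_d$. We have $c(0)=c'(0)=0$ and
\[
c''(a)\,=\,\frac{4}{1-2a}-\frac{2}{1-a}\,\geq\,2,
\]
so $c$ is convex and $c(a)\geq a^2$. The strictly convex function $d\,c-2h$ vanishes at $0$, is negative just to the right of $0$, and equals $(d-2)\log2$ at $1/2$. Thus, for $d\geq3$, it has a unique zero $a_d\in(0,1/2)$, and
\begin{equation}\label{eq:root}
0<a\leq1/2\ \text{ and }\ d\,c(a)\leq2h(a)\quad\Longrightarrow\quad a\leq a_d.
\end{equation}
Since $h(a)\leq a\log(e/a)$, we have $d\,a_d\leq2\log(e/a_d)$. Hence either $a_d\leq e/d$ or $a_d\leq2\log d/d$. The bound $a_d\leq2\log d/d$ follows for $d\geq4$, and it is trivial for $d=3$.

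The assertion about measures is a general property of hyperfinite forests.

\begin{lemma}\label{lemma:measure}
If $G$ is a locally finite hyperfinite Borel forest with at least one edge, then $\max_\mu1/\alpha_\mu(G)=2$.
\end{lemma}

\begin{proof}
Let $E_1\subseteq E_2\subseteq\cdots$ witness hyperfiniteness, and let $V_m$ be the set of vertices that are $E_m$-equivalent to all their neighbors. The sets $V_m$ increase to $V(G)$. The forest induced on $V_m$ has finite components, so it has a Borel $2$-coloring. Therefore $\alpha_\mu(G)\geq\sup_m\mu(V_m)/2=1/2$ for all $\mu$. The uniform measure on the ends of an edge gives equality.
\end{proof}

Fix $n\geq2$ and let $\sigma_1,\ldots,\sigma_n$ be the generators of $\F_n$. An \emph{$i$-line} of an action of $\F_n$ is an orbit of the subgroup $\langle\sigma_i\rangle$. The following is \cite[Lemma 1.3]{CJMST}, in the version for several free factors given at the end of \cite[\S2]{CJMST}, with every factor equal to $\Z$.

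\begin{theo}[Conley--Jackson--Marks--Seward--Tucker-Drob]\label{theo:CJMST}
There are a free Borel action $\F_n\acts X$ and a Borel bijection $T\colon X\to X$ with the same orbits as this action, such that whenever Borel sets $A_1,\ldots,A_n$ cover $X$, some $A_i$ contains an $i$-line.
\end{theo}

Fix such $X$ and $T$, and an integer $M\geq2$. For each $i$, let $R_i$ be a Borel maximal independent set in $G(X,\{\sigma_i,\ldots,\sigma_i^{M-1}\})$. The set $R_i$ cuts each $i$-line into intervals
\[
B=\{r,\ \sigma_i\cdot r,\ \ldots,\ \sigma_i^{m-1}\cdot r\},\qquad M\leq m<2M,
\]
where $r$ and $\sigma_i^m\cdot r$ are consecutive points of $R_i$. We call $B$ an \emph{$i$-block} and $r$ its \emph{base point}.

Let $S$ be the set of permutations of $\{0,\ldots,2M-1\}$. Each $\rho\in S$ orders $B$ by placing $\sigma_i^p\cdot r$ before $\sigma_i^q\cdot r$ when $\rho(p)<\rho(q)$. A uniformly random $\rho$ gives a uniformly random order.

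Equip
\[
W_M\coloneqq X\times(S^n)^{\F_n}
\]
with the diagonal action. The projection to $X$ maps each orbit bijectively onto an orbit. So this action is free, and blocks lift from $X$ to $W_M$. The map $T$ also lifts to a Borel bijection with the same orbits as the diagonal action. The orbit relation is therefore hyperfinite \cite[Theorem 6.6]{KM}.

Order the $i$-block of $W_M$ with base point $(r,\omega)$ using the $i$-th coordinate of $\omega(\mathbf 1)\in S^n$. We call this its \emph{shuffled order}. Let $\tau_i\colon W_M\to W_M$ send each point to its successor in the shuffled order of its $i$-block. If the point is last in that order, let $\tau_i$ send it to the first point, in the shuffled order, of the next $i$-block on its $i$-line.

Then $\tau_i$ is a Borel bijection whose orbits are exactly the $i$-lines. For $e\neq0$ and $w\in W_M$, we thus have $\tau_i^e(w)=\sigma_i^{e'}\cdot w$ for some $e'\neq0$. It follows that a nontrivial reduced word in $\tau_1,\ldots,\tau_n$ moves each point as some nontrivial reduced word in $\sigma_1,\ldots,\sigma_n$ does. Hence $\tau_1,\ldots,\tau_n$ define a free action of $\F_n$ with the same orbits as the diagonal action. Let $G_M$ be the Schreier graph of this new action, and set
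\[
G\coloneqq\bigsqcup_{M\geq2}G_M.
\]
This is the Schreier graph of a free Borel action of $\F_n$, and it is hyperfinite. By Lemma~\ref{lemma:measure}, it remains to prove that $\chif(G)\geq1/a_{2n}$.

The idea is to estimate in two ways how much the colors on a block reveal about its shuffled order. Each point has a limited amount of entropy to divide among $n$ directions, and Theorem~\ref{theo:CJMST} yields a block that receives only a small share from each of its points. On the other hand, a large independent set reveals a lot about the order, because no two of its points are consecutive.

We keep $M$ fixed for now, and the notation $\gamma\cdot w$ always refers to the diagonal action. Let $O\subseteq X$ be an orbit. We call the elements of $O\times\{1,\ldots,n\}$ \emph{sites}, and give them independent uniformly random \emph{labels} $\xi_s\in S$. For $x\in O$, define a random point $\tilde x\coloneqq(x,\omega_x)\in W_M$ by
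\[
\omega_x(\gamma)\coloneqq\big(\xi_{(\gamma\cdot x,1)},\ldots,\xi_{(\gamma\cdot x,n)}\big).
\]
The map $x\mapsto\tilde x$ is equivariant. It sends an $i$-block $B\subseteq O$ with base point $r$ onto an $i$-block of $W_M$ whose shuffled order is given by the label $\xi_B\coloneqq\xi_{(r,i)}$. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information.

\begin{lemma}\label{lemma:info}
Let $I_1,\ldots,I_\ell\subseteq W_M$ be Borel sets that cover every point exactly $k$ times, and put $a\coloneqq k/\ell$. For a block $B\subseteq X$, let $Z_B^j$ be the random set $\{x\in B:\tilde x\in I_j\}$. Then, for some $i$, there is an $i$-block $B$ such that
\[
\frac1\ell\sum_{j=1}^\ell\Inf(Z_B^j;\xi_B)\,\leq\,\frac{|B|\,h(a)}{n}.
\]
\end{lemma}

\begin{proof}
Order the sites of each orbit so that $(x,1),\ldots,(x,n)$ are immediately followed by $(Tx,1),\ldots,(Tx,n)$. This order has type $\Z$. Let $\mathcal F_{<s}$ and $\mathcal F_{\leq s}$ be the $\sigma$-algebras generated by the labels of the sites before $s$ and up to $s$, respectively. If $Z$ is a measurable function of the labels with finitely many values, define
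\begin{equation}\label{eq:J}
J_s(Z)\coloneqq\Inf(Z;\xi_s\mid\mathcal F_{<s})=\Ent(Z\mid\mathcal F_{<s})-\Ent(Z\mid\mathcal F_{\leq s})\,\geq\,0.
\end{equation}
We use three properties of these quantities.
\begin{enumerate}
\item[(i)] $\sum_sJ_s(Z)=\Ent(Z)$. Indeed, the sum telescopes. By martingale convergence, $\Ent(Z\mid\mathcal F_{\leq s})\to0$ as $s\to+\infty$. By reverse martingale convergence and Kolmogorov's zero--one law, $\Ent(Z\mid\mathcal F_{\leq s})\to\Ent(Z)$ as $s\to-\infty$.
\item[(ii)] If $Z$ is a function of $Z'$, then $J_s(Z)\leq J_s(Z')$, by the data processing inequality.
\item[(iii)] $J_s(Z)\geq\Inf(Z;\xi_s)$. Indeed, $\xi_s$ is independent of $\mathcal F_{<s}$, so
\[
J_s(Z)=\Ent(\xi_s)-\Ent(\xi_s\mid Z,\mathcal F_{<s})\geq\Ent(\xi_s)-\Ent(\xi_s\mid Z).
\]
\end{enumerate}

For $x\in X$, partition the sites of its orbit into sets $\Sigma_1(x),\ldots,\Sigma_n(x)$ as follows. The site $(x,i)$ belongs to $\Sigma_i(x)$. A site $(\gamma\cdot x,i')$ with $\gamma\neq\mathbf 1$ belongs to $\Sigma_i(x)$ if the rightmost letter of the reduced word $\gamma$ is $\sigma_i^{\pm1}$. Let $Z_x^j$ be the indicator of the event $\tilde x\in I_j$, and set
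\[
w_i(x)\coloneqq\frac1\ell\sum_{j=1}^\ell\ \sum_{s\in\Sigma_i(x)}J_s(Z_x^j).
\]

These functions are Borel. To see this, note that the site at any given position relative to $(x,1)$ has the form $(\gamma\cdot x,i')$, where $\gamma$ depends on $x$ in a Borel way. The joint distribution of $Z_x^j$ and the labels at finitely many given positions is then a Borel function of $x$, since measures of sections of a Borel set vary in a Borel way \cite[Theorem 17.25]{Kec}. The conditional entropies in \eqref{eq:J} are limits of conditional entropies computed from these distributions.

The average of $\mathbb P[\tilde x\in I_j]$ over $j$ equals $a$. By (i) and the concavity of $h$,
\[
\sum_{i=1}^nw_i(x)\,=\,\frac1\ell\sum_{j=1}^\ell\Ent(Z_x^j)\,\leq\,h(a).
\]
So the Borel sets $A_i\coloneqq\{x:w_i(x)\leq h(a)/n\}$ cover $X$. By Theorem~\ref{theo:CJMST}, some $A_i$ contains an $i$-line, and hence an $i$-block $B$. Let $r$ be its base point and put $s_0\coloneqq(r,i)$.

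If $x\neq y$ lie in $B$, then $x=\sigma_i^e\cdot y$ for some $e\neq0$. Therefore every site outside $\Sigma_i(x)$ belongs to $\Sigma_i(y)$. Also, $s_0\in\Sigma_i(x)$ for all $x\in B$. In other words, the complements of the sets $\Sigma_i(x)$, $x\in B$, are pairwise disjoint and omit $s_0$. Subadditivity of entropy, (i), and (ii) now give, for each $j$,
\[
\sum_{x\in B}\Ent(Z_x^j)\,\geq\,\Ent(Z_B^j)\,=\,\sum_sJ_s(Z_B^j)
\,\geq\,J_{s_0}(Z_B^j)+\sum_{x\in B}\ \sum_{s\notin\Sigma_i(x)}J_s(Z_x^j).
\]
Expanding the left-hand side by (i) and using (iii), we obtain
\[
\Inf(Z_B^j;\xi_B)\,\leq\,J_{s_0}(Z_B^j)\,\leq\,\sum_{x\in B}\ \sum_{s\in\Sigma_i(x)}J_s(Z_x^j).
\]
The average of the right-hand side over $j$ is $\sum_{x\in B}w_i(x)$, which is at most $|B|h(a)/n$.
\end{proof}

The opposite estimate is a first moment computation, as in \cite{Bol}. We use the standard bounds
\begin{equation}\label{eq:binom}
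\frac{e^{Nh(t/N)}}{N+1}\,\leq\,\binom Nt\,\leq\,e^{Nh(t/N)}.
\end{equation}

\begin{lemma}\label{lemma:count}
Let $B$ be a block of size $m$, let $\xi\in S$ be uniformly random, and put $N\coloneqq m+1$. Let $Z$ be a random subset of $B$ that never contains two consecutive points of the order given by $\xi$. Then $|Z|\leq N/2$ and
\[
\Inf(Z;\xi)\,\geq\,N\,\mathbb E\big[c(|Z|/N)\big]-\log(2N+2).
\]
\end{lemma}

\begin{proof}
The bound on $|Z|$ is clear. For a fixed subset of $B$ of size $t\leq N/2$, the proportion of $\rho\in S$ for which no two of its points are consecutive is
\[
p(t)=\binom{N-t}{t}\Big/\binom mt.
\]
Given the value of $Z$, the label $\xi$ is confined to a set of size $p(|Z|)\,|S|$. Hence
\[
\Inf(Z;\xi)\,=\,\log|S|-\Ent(\xi\mid Z)\,\geq\,\mathbb E[-\log p(|Z|)].
\]
Put $b\coloneqq t/N$. Since $\binom mt=(1-b)\binom Nt\geq\frac12\binom Nt$, the bounds \eqref{eq:binom} give
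\[
-\log p(t)\,\geq\,N\Big(h(b)-(1-b)\,h\Big(\frac{b}{1-b}\Big)\Big)-\log(2N+2).
\]
The expression in the large parentheses equals $c(b)$.
\end{proof}

Now let $I_1,\ldots,I_\ell$ be a Borel $k$-fold $\ell$-coloring of $G$. By keeping only the first $k$ colors of each vertex, we may assume that every vertex is covered exactly $k$ times. Since $G$ has an edge, $a\coloneqq k/\ell\leq1/2$.

Fix $M$, restrict the coloring to $W_M$, and let $B$ be the block given by Lemma~\ref{lemma:info}. Write $m\coloneqq|B|\geq M$. Points that are consecutive in the shuffled order of a block are adjacent in $G_M$, so Lemma~\ref{lemma:count} applies to each $Z_B^j$ with $\xi=\xi_B$. Moreover, $\frac1\ell\sum_j|Z_B^j|=am$. The two lemmas and the convexity of $c$ yield
\[
(m+1)\,c\Big(\frac{am}{m+1}\Big)-\log(2m+4)
\,\leq\,\frac1\ell\sum_{j=1}^\ell\Inf(Z_B^j;\xi_B)
\,\leq\,\frac{m\,h(a)}{n}.
\]
Dividing by $m$ and letting $M\to\infty$, we get $n\,c(a)\leq h(a)$. By \eqref{eq:root}, $a\leq a_{2n}$. Hence $\chif(G)\geq1/a_{2n}\geq n/\log(2n)$. The upper bound on $\chif(G)$ is Theorem~\ref{theo:Ber}. \qed

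\section{Proofs of Theorem~\ref{theo:forest} and Corollary~\ref{corl:groups}}

Both proofs use the following observation. Let $E$ be a hyperfinite equivalence relation on $Y$, witnessed by $E_1\subseteq E_2\subseteq\cdots$. Then the relation on $\N\times Y$ that compares second coordinates by $E$ is hyperfinite. At stage $m$, relate $(t,y)$ to $(t',y')$ if they are equal, or if $t,t'\leq m$ and $y\mathrel{E_m}y'$. Borel subrelations of this relation, and their restrictions to Borel sets, are hyperfinite as well.

\begin{proof}[Proof of Theorem~\ref{theo:forest}]
Carry out the construction of \S\ref{sec:hyp} with $n=d$. Let $Q_M$ be the subgraph of $G_M$ that, in the shuffled order of each block, joins the first point to the second, the third to the fourth, and so on. Then $Q\coloneqq\bigsqcup_MQ_M$ is a hyperfinite forest of maximum degree at most $d$.

We adapt Lemma~\ref{lemma:count} to this graph. For a block of size $m$, put $N\coloneqq2\lceil m/2\rceil$. A subset of the block that contains no matched pair has size $t\leq N/2$. For a fixed subset of this size, the proportion of orders in which it contains no matched pair is
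\[
p(t)\,\leq\,2^t\binom{N/2}{t}\Big/\binom mt.
\]
Again $\binom mt\geq\frac12\binom Nt$. With $b\coloneqq t/N$, the bounds \eqref{eq:binom} give
\[
-\log p(t)\,\geq\,N\Big(h(b)-b\log2-\tfrac12h(2b)\Big)-\log(2N+2)
\,=\,\frac N2\,c(b)-\log(2N+2).
\]

Take a Borel $k$-fold $\ell$-coloring of $Q$ that covers every vertex exactly $k$ times, and put $a\coloneqq k/\ell\leq1/2$. Let $B$ be the block given by Lemma~\ref{lemma:info} for $W_M$, and let $m\coloneqq|B|$. As before, $\Inf(Z_B^j;\xi_B)\geq\mathbb E[-\log p(|Z_B^j|)]$, so convexity of $c$ gives
\[
\frac N2\,c\Big(\frac{am}{N}\Big)-\log(2N+2)\,\leq\,\frac{m\,h(a)}{d}.
\]
Dividing by $m$ and letting $M\to\infty$, we get $d\,c(a)\leq2h(a)$. Thus $\chif(Q)\geq1/a_d$ by \eqref{eq:root}.

Finally, attach to each vertex of degree less than $d$ the appropriate number of rooted trees in which every vertex has $d-1$ children. This produces a $d$-regular Borel forest containing $Q$, which is hyperfinite by the observation above.
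\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:groups}]
Choose $n\geq2$ with $n/\log(2n)>C$, a subgroup $\Lambda\leq\Gamma$ isomorphic to $\F_n$, and a free generating set $F$ of $\Lambda$. Let $\Lambda\acts Y$ be the action from Theorem~\ref{theo:main}, and let $\Gamma\acts X$ be the induced action. Thus $X$ is the quotient of $\Gamma\times Y$ by $(\gamma\lambda,y)\sim(\gamma,\lambda\cdot y)$ for $\lambda\in\Lambda$, and $\Gamma$ acts on the first coordinate.

This action is free and Borel. A choice of coset representatives identifies $X$ with $(\Gamma/\Lambda)\times Y$, where two points lie in the same $\Gamma$-orbit exactly when their second coordinates lie in the same $\Lambda$-orbit. Hence $G(X,F)$ is a hyperfinite forest, and Lemma~\ref{lemma:measure} applies to it. It contains a copy of $G(Y,F)$, so $\chif(G(X,F))\geq n/\log(2n)>C$.
\end{proof}

\begin{thebibliography}{CJMST20}

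\bibitem[Ber22]{Ber}
A. Bernshteyn, \emph{Borel fractional colorings of Schreier graphs}, Ann. H. Lebesgue \textbf{5} (2022), 1151--1160.

\bibitem[Bol81]{Bol}
B. Bollob\'as, \emph{The independence ratio of regular graphs}, Proc. Amer. Math. Soc. \textbf{83} (1981), 433--436.

\bibitem[CJMST20]{CJMST}
C.T. Conley, S. Jackson, A.S. Marks, B. Seward, and R.D. Tucker-Drob, \emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math. Soc. \textbf{22} (2020), 877--892. Numbering as in arXiv:1611.02204.

\bibitem[CK13]{CK}
C.T. Conley and A.S. Kechris, \emph{Measurable chromatic and independence numbers for ergodic graphs and group actions}, Groups Geom. Dyn. \textbf{7} (2013), 127--180.

\bibitem[CHV20]{CHV}
E. Cs\'oka, V. Harangi, and B. Vir\'ag, \emph{Entropy and expansion}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020), 2428--2444.

\bibitem[Kec95]{Kec}
A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

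\bibitem[KM04]{KM}
A.S. Kechris and B.D. Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. \textbf{1852}, Springer, Berlin, 2004.

\bibitem[KST99]{KST}
A.S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[Mar16]{Marks}
A.S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[Mee18]{Mee}
C. Meehan, \emph{Definable combinatorics of graphs and equivalence relations}, Ph.D. thesis, California Institute of Technology, 2018.

\bibitem[RV17]{RV}
M. Rahman and B. Vir\'ag, \emph{Local algorithms for independent sets are half-optimal}, Ann. Probab. \textbf{45} (2017), 1543--1577.

\bibitem[Wei26]{Wei}
F. Weilacher, \emph{Borel homomorphisms from forests to Kneser graphs}, arXiv:2601.19045 (2026).

\end{thebibliography}

\end{document}
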